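# A lower bound on the Higgs boson mass in noncommutative geometry with arbitrary heavy fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

The relation $g^2=(5/3)g'^2=4\lambda$ of Okumura's noncommutative differential geometry gives a Higgs boson mass of 150–167 GeV if no new particle lies below the scale $\Lambda$ where it holds. We replace this desert by any set of fermions heavier than a scale $M$, and prove a lower bound on $\lambda(M)$ in closed form. The bound does not depend on the number, the masses or the Yukawa couplings of the new fermions, as long as the gauge and top couplings stay weak. Standard model terms are kept to two loops and the new fermions to one loop. The key fact is that a fermion loop never decreases $1/\lambda-6/g^2$ toward high energy.

For $M=100$ TeV, $g^2$ and $(5/3)g'^2$ at most $1/2$, $g_c^2\le0.77$ and $y_t\le1$, we find $\lambda(M)\ge0.062$ for $\Lambda\le10^{14}$ GeV and $\lambda(M)\ge0.052$ for $\Lambda\le10^{19}$ GeV. The measured masses give $0.0499\pm0.0024$. The method also covers the spectral action, for which $\lambda\ge g^2/6$ holds for every fermion content.

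## 1. Introduction

In the standard model the Higgs quartic coupling $\lambda$ is a free parameter. Noncommutative geometry (NCG) treats the Higgs field as part of a connection [1] and so ties $\lambda$ to the gauge couplings. Okumura [2] imposed

$$g^2=\tfrac53g'^2=4\lambda \tag{1.1}$$

at one scale, found to be $3.37\times10^{13}$ GeV. His two loop analysis gave $m_H=150$–$167$ GeV. The spectral action [3] gives about 170 GeV. Both estimates assume a desert, and both disagree with the observed 125 GeV.

The known remedies add a scalar field [4, 5, 6]. Extensions by fermions have been examined one model at a time, at one loop [7, 8], and in those models the Higgs boson stayed heavy. This does not settle the general case, because fermions can raise $\lambda(\Lambda)$ at fixed $m_H$ in two ways:

- They increase the gauge couplings, which suppresses the top Yukawa coupling and raises $\lambda$ [9, 10].
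- Many small Yukawa couplings give a positive term in the $\beta$ function of $\lambda$, and this term grows with their number.

In this article we bound both effects for all heavy fermions at once. The estimate of Ref. [2], which concerns one particle content, becomes an inequality for an infinite class of models, including that of Ref. [2]. We know of no earlier bound of this kind.

Trace inequalities have long been used for tree level mass relations in NCG [11], and the connection between the spectral action and the fermion loop is known [12]. The new ingredients here are the monotonicity formula (3.7) and a comparison function that keeps the top quark contribution when the other Yukawa couplings are unknown.

## 2. A review of the coupling relations in NCG

We take the gauge group of the standard model and one Higgs doublet $h$, with quartic term $\lambda(h^\dagger h)^2$. The fermions are arbitrary for now. Let $S={\rm Tr}\,T_3^2$, summed over all Weyl fermions. In the standard model $S=6$.

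Let $N$ be the number of Weyl components with half-integer weak isospin. Each has $T_3^2\ge1/4$, so

$$N\le4S. \tag{2.1}$$

A Yukawa coupling to $h$ joins a fermion of half-integer isospin to one of integer isospin. For $h=(0,\phi)^T$ it gives a mass matrix $\phi{\cal M}$ with $N$ rows. Let $w_1,\dots,w_N\ge0$ be the eigenvalues of ${\cal M}{\cal M}^\dagger$, and put

$$T=\sum_jw_j,\qquad H=\sum_jw_j^2. \tag{2.2}$$

The top quark alone gives $T=3y_t^2$ and $H=3y_t^4$.

In the scheme of Ref. [2], every term of the Yang–Mills–Higgs Lagrangian is a trace over the fermions with a common coefficient $1/\tilde g^2$. Suppose the Higgs block of the connection acts on $n$ doublets. Normalizing the kinetic terms gives $g^2=\tilde g^2/2S$ and $\lambda=\tilde g^2/4n$. Ref. [2] has $n=2S=12$. Since $n\le2S$ always,

$$\lambda(\Lambda)\ge\tfrac14g^2(\Lambda). \tag{2.3}$$

This is the only part of Eq. (1.1) that we use.

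In the spectral action, the SU(2) kinetic term, the Higgs kinetic term and the quartic term are proportional to $S$, $T$ and $H$, with universal coefficients [3]. Gauge invariant fermion masses do not enter these three terms. Hence $\lambda$ is a fixed multiple of $Sg^2H/T^2$. The known value $\lambda=4g^2H/T^2$ for $S=6$ [5] fixes the multiple to be $2/3$. By the Cauchy–Schwarz inequality $T^2\le NH\le4SH$, so

$$\lambda(\Lambda)=\frac23\,\frac{SH}{T^2}\,g^2(\Lambda)\ge\frac16g^2(\Lambda). \tag{2.4}$$

## 3. An analytic estimation of the Higgs boson mass

### 3.1 The renormalization group equations

The standard model holds below $M$. Above $M$ we add finitely many fermions with gauge invariant masses. Their number, masses, hypercharges, color representations and Yukawa couplings are arbitrary. We require only that the colored ones be weak singlets or doublets. Thresholds are matched at tree level.

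We use the notation

$$\epsilon=\frac1{16\pi^2},\quad\tau=\epsilon\ln\frac\mu M,\quad x_1=\tfrac53g'^2,\quad x_2=g^2,\quad x_3=g_c^2,\quad a=\frac1{x_2}.$$

A prime on a running quantity, other than in the name $g'$, denotes $d/d\tau$.

Let $Y_u$ couple all the fields $(3,2,\frac16)$, which label its rows, to the fields $(3,1,\frac23)$. Let $Y_d$ couple $(3,2,\frac16)$ to $(3,1,-\frac13)$, and let $Y_x$ couple $(3,2,\frac76)$ to $(3,1,\frac23)$. No other coupling involves the fields of $Y_u$. Denote the largest eigenvalues of $Y_uY_u^\dagger$ and $Y_dY_d^\dagger$ by $u$ and $w$. Below $M$ we have $u=y_t^2$.

The equations are [13, 14]

$$(1/x_i)'=-2b_i-2\epsilon C_i\quad(i=1,2),\qquad b_2=-\tfrac{43}6+\tfrac23S, \tag{3.1}$$

$$\lambda'=24\lambda^2-(9x_2+\tfrac95x_1)\lambda+Q(x_2,x_1)+4T\lambda-2H+\epsilon\beta^{(2)}, \tag{3.2}$$

$$Y_u'=\tfrac32(Y_uY_u^\dagger-Y_dY_d^\dagger)Y_u+3Y_uY_x^\dagger Y_x+(T-\tfrac12\gamma+\epsilon\eta)Y_u, \tag{3.3}$$

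where

$$Q(p,q)=\tfrac98p^2+\tfrac9{20}pq+\tfrac{27}{200}q^2,\qquad\gamma=16x_3+\tfrac92x_2+\tfrac{17}{10}x_1.$$

Here $b_i$, $S$, $T$ and $H$ include all fermions lighter than $\mu$, so the $b_i$ are nondecreasing step functions. The coefficient 3 in Eq. (3.3) is the sum of 1 from the singlet self-energy and 2 from the vertex. Only its sign matters. We need no equation for $x_3$ or for any other Yukawa coupling.

The two loop terms are those of the standard model with top quark dominance, as in Ref. [2], with $y_t^2$ read as $u$ [13, 14]:

$$C_1=\tfrac{199}{50}x_1+\tfrac{27}{10}x_2+\tfrac{44}5x_3-\tfrac{17}{10}u,\qquad C_2=\tfrac9{10}x_1+\tfrac{35}6x_2+12x_3-\tfrac32u,$$

$$\begin{aligned}\beta^{(2)}={}&-312\lambda^3+\lambda^2(108x_2+\tfrac{108}5x_1-144u)+\lambda(\tfrac{1887}{200}x_1^2+\tfrac{117}{20}x_1x_2-\tfrac{73}8x_2^2)\\&+\lambda u(80x_3+\tfrac{45}2x_2+\tfrac{17}2x_1-3u)+u^2(30u-32x_3-\tfrac85x_1)\\&+u(\tfrac{63}{10}x_1x_2-\tfrac94x_2^2-\tfrac{171}{100}x_1^2)+\tfrac{305}{16}x_2^3-\tfrac{289}{80}x_2^2x_1-\tfrac{1677}{400}x_2x_1^2-\tfrac{3411}{2000}x_1^3,\end{aligned}$$

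$$\begin{aligned}\eta={}&-12u^2-12u\lambda+6\lambda^2+u(36x_3+\tfrac{225}{16}x_2+\tfrac{393}{80}x_1)-108x_3^2\\&+9x_2x_3+\tfrac{19}{15}x_1x_3-\tfrac{23}4x_2^2-\tfrac9{20}x_1x_2+\tfrac{1187}{600}x_1^2.\end{aligned}$$

At a threshold, $\lambda$ and the $x_i$ are continuous. The matrix $Y_u$ below it is a submatrix of $Y_u$ above it, so $u$ can only jump upward.

Weak coupling means that, for $M\le\mu\le\Lambda$,

$$x_1,x_2\le X\le1,\qquad x_3\le X_3\le1,\qquad u\le1,\qquad g'\le g. \tag{3.4}$$

At $M$ we have $x_1<x_2<X$.

### 3.2 The bound

Choose scales $M<\Lambda_1\le\Lambda_2$, and put $t_i=\epsilon\ln(\Lambda_i/M)$. We require $t_2\le0.21$ and $t_2-t_1\le1/(64X)$. Put

$$\bar a_0=a(0)-0.02,\qquad\bar a_1=1/X-0.02,\qquad\Gamma=32X_3+1.6X.$$

Choose constants

$$\xi\ge\frac{\ln(\bar a_0/\bar a_1)}{\bar a_0-\bar a_1},\qquad0\le k\le\frac{\bar a_0-\bar a_1}{t_2},\qquad r_0\ge1.733+0.121X,$$

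and define the positive quadratic

$$R(\rho)=r_0-r_1\rho+r_2\rho^2,\qquad r_1=6.5+k,\quad r_2=116.5+6k.$$

The solution of $d\rho_*/dt=-\xi R(\rho_*)$ with $\rho_*(0)=1/6$ is

$$\rho_*(t)=\frac{r_1/2+\omega\tan(\theta-\omega\xi t)}{r_2},\qquad\omega^2=r_0r_2-\frac{r_1^2}4,\quad\tan\theta=\frac{r_2/6-r_1/2}\omega. \tag{3.5}$$

With two more constants $A$ and $B$, define

$$\kappa_*(t)=A-B\rho_*(t)-(A-B/6)e^{-\Gamma t}.$$

We call the constants *admissible* if the following three conditions hold.

1. $0\le B\le6A$, and either $A\le0.2$ and $X_3\le0.77$, or $A\le0.16$.
2. For $0\le\rho\le1/6$, the function $\Theta(\rho)=B\xi R(\rho)+(A-B\rho)(\Gamma+56X\rho)+10\rho$ is at most $5.69$.
3. $\rho_*>0$ on $[0,t_1]$, $\ \xi(r_2/3-r_1)\le\Gamma$, and $By_t^4(M)\le g^2(M)$.

**Theorem.** *Let the couplings obey Eqs. (3.1)–(3.4), and let the constants be admissible. Suppose that Eq. (2.3) holds at some $\Lambda\in[M,\Lambda_2]$, or that Eq. (2.4) holds at some $\Lambda\in[M,\Lambda_1]$. Then*

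$$\lambda(M)\ge\min\Big\{\tfrac16g^2(M),\ \ \rho_*(t_1)\,g^2(M)+\kappa_*(t_1)\,y_t^4(M)\Big\}. \tag{3.6}$$

### 3.3 Proof of the bound

**The fermion loops.** We have $4T\lambda-2H=2N\lambda^2-2\sum_j(w_j-\lambda)^2$. By Eq. (3.1), the fermions contribute $8S$ to $-6a'$. Their total one loop contribution is therefore

$$\Big(\frac1\lambda-\frac6{g^2}\Big)'_{\rm fermions}=2(4S-N)+2\sum_j\Big(\frac{w_j}\lambda-1\Big)^2\ge0. \tag{3.7}$$

The number 6 cannot be lowered, since equality holds for doublets with all $w_j=\lambda$.

Equation (3.7) removes the unknown fermion content. We must also keep the effect of the top quark, which we do by subtracting a multiple of $u^2$ from $\lambda$. The unknown trace $T$ rescales $\lambda$ and $u^2$ at the same rate, so the same argument applies to the difference.

**A differential inequality.** Let $\kappa(\tau)\in[0,A]$ be smooth, and put $P=\kappa u^2$ and $\ell=\lambda-P$. We work at a point where $\ell>0$, and take all derivatives from the left.

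A one-sided derivative of $u$ equals $e^\dagger(Y_uY_u^\dagger)'e$ for some unit eigenvector $e$ belonging to $u$. The $Y_x$ term contributes nonnegatively, so Eq. (3.3) gives

$$u'\ge u(3u-3w+2T-\gamma+2\epsilon\eta).$$

Combining this with Eq. (3.2), and using $24\ell^2-(9x_2+\frac95x_1)\ell+Q(x_2,x_1)=6\ell^2+Q(x_2-4\ell,x_1)$, we get

$$\begin{aligned}\ell'\le{}&6\ell^2+Q(x_2-4\ell,x_1)+(4T\ell-2H+6Pw)\\&+P(48\ell+24P-6u+32x_3+1.6x_1)-\kappa'u^2+\epsilon(\beta^{(2)}-4P\eta).\end{aligned}\tag{3.8}$$

The matrices $Y_u$ and $Y_d$ are submatrices of two different blocks of $\cal M$. Counting color, three of the $w_j$ therefore equal some $W\ge u$, and three others equal some $W_d\ge w$. The latter three satisfy

$$12\ell W_d-6W_d^2+6Pw\le6(\ell+P/2)^2.$$

Each of the remaining $N-6$ eigenvalues contributes at most $2\ell^2$. Hence

$$4T\ell-2H+6Pw\le(8S-6)\ell^2+12\ell W-6W^2+6P\ell+\tfrac32P^2. \tag{3.9}$$

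Since $C_2\ge-3/2$, Eq. (3.1) gives $8S\le86.2-6a'$.

We next bound the two loop terms. Put $x=\max(x_1,x_2)$, so that $x\le1$ and $x\le\frac53x_2$. We use

$$129.6x\lambda-312\lambda^2\le13.5x^2,\qquad\tfrac{1887}{200}x_1^2+\tfrac{117}{20}x_1x_2-\tfrac{73}8x_2^2\le10.4x^2,$$

$$\tfrac{63}{10}x_1x_2-\tfrac94x_2^2-\tfrac{171}{100}x_1^2\le3.5x_2^2,\qquad12u\lambda-6\lambda^2\le6u^2.$$

Dropping terms of favorable sign, we obtain

$$\beta^{(2)}\le(3.5+19.07X)x_2^2+\lambda\,[24x^2+u(80x_3+31)]+u^2(30u-32x_3),$$

$$-\eta\le18u^2-36ux_3+108x_3^2+6.$$

Insert $\lambda=\ell+P$. The two loop terms proportional to $\ell$ are at most $0.26x_2\ell+0.71W\ell$. The term $\epsilon(3.5+19.07X)x_2^2$ is at most $cx_2^2$, where $c=0.023+0.121X$.

The other two loop terms, together with $P(25.5P-6u)$ from Eqs. (3.8) and (3.9), are at most $u^2\Phi$, where

$$\Phi=25.5\kappa^2u^2-6\kappa u+\epsilon\,[30u-32x_3+\kappa(48+31u+72u^2-64ux_3+432x_3^2)].$$

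This function is convex in each of $u$, $\kappa$ and $x_3$, so its maximum over a box lies at a corner. For the two boxes in condition 1, the maxima are $0.307$ at $(u,\kappa,x_3)=(1,0.2,0.77)$ and $0.284$ at $(0,0.16,1)$. Thus $\Phi\le0.31$, and

$$\begin{aligned}\ell'+6a'\ell^2\le{}&86.2\ell^2+Q(x_2-4\ell,x_1)+0.26x_2\ell+cx_2^2\\&+12.71\ell W-6W^2+u^2[0.31+(\Gamma+54\ell)\kappa-\kappa'].\end{aligned}\tag{3.10}$$

**Comparison.** Let $D(\tau)$ be smooth, with $L=1/(D+6a)>0$. Then $L'+6a'L^2=-D'L^2$. Suppose that $\ell<L$ initially, and that

$$(\ell'+6a'\ell^2)/\ell^2<-D'\quad\text{whenever }\ell=L. \tag{3.11}$$

Then $\ell<L$ throughout. Indeed, $\ell$ can only jump downward, and at a first contact from below we would have $\ell'\ge L'$, contrary to Eq. (3.11). We apply this twice.

**From $g^2/4$ to $g^2/6$.** Suppose $\lambda<x_2/6$ at $\tau=t$. Take $\kappa=0$ and $D=-128(\tau-t)$ for $0\le\tau-t\le1/(64X)$.

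Then $-2/X\le D\le0$. At a contact we have $4\le x_2/\ell\le6$ and $x_1/\ell\le10$. Also $12.71\ell W-5.69W^2\le7.1\ell^2$. By Eq. (3.10), the left side of Eq. (3.11) is at most

$$86.2+Q(2,10)+1.56+36c+7.1<128,$$

because $Q(2,10)=27$ and $c\le0.144$. Hence $\lambda<L\le x_2/4$ on the whole interval.

Let $\tau_\Lambda$ be the value of $\tau$ at $\Lambda$. We have shown that Eq. (2.3) forces $\lambda\ge x_2/6$ at $t=\max\{0,\tau_\Lambda-1/(64X)\}$. So under either hypothesis of the theorem,

$$\lambda(t)\ge x_2(t)/6\quad\text{for some }t\le\min(t_1,\tau_\Lambda). \tag{3.12}$$

If $t=0$ we are done, so assume $t>0$.

**The gauge couplings.** Since $b_i$ is nondecreasing, the one loop part of $1/x_i$ is concave. By Eq. (3.4), the derivative $-2\epsilon C_i$ of the two loop part lies in an interval of length $0.26$. That part therefore differs from its chord by at most $0.26\tau_\Lambda/4<0.02$. Hence

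$$1/x_1,\ 1/x_2\ \ge\ \bar a(\tau)\equiv\bar a_0-(\bar a_0-\bar a_1)\tau/\tau_\Lambda,\qquad-\bar a'\ge k. \tag{3.13}$$

Put $\sigma(\tau)=\int_0^\tau ds/\bar a(s)$. The integrand increases, and its mean over $[0,\tau_\Lambda]$ is at most $\xi$. Thus $\sigma\le\xi\tau$.

**From $g^2/6$ down to $M$.** On $[0,t]$ define

$$\rho=\rho_*(t-\sigma/\xi),\qquad\varrho=\rho_*(t-\tau),\qquad\kappa=\kappa_*(t-\tau),\qquad p=1/\rho-6,\qquad D=\bar a\,p.$$

Then $0<\rho\le\varrho\le1/6$, $\ 0\le\kappa\le A$, and $\kappa(t)=0$. Since $\rho'=R(\rho)/\bar a$,

$$-\rho^2D'\ge R(\rho)+k\rho(1-6\rho)=r_0-6.5\rho+116.5\rho^2. \tag{3.14}$$

Consider a contact point. There $x_2/\ell=x_2D+6\le1/\rho$ and $54\ell\le54\rho/\bar a\le56X\varrho$.

For the top quark terms we use

$$12.71\ell W\le10\rho W^2+4.04\,\ell^2/\rho.$$

Since $10\rho<6$ and $W\ge u$, the second line of Eq. (3.10) is at most

$$4.04\,\ell^2/\rho+u^2[10\varrho-5.69+(\Gamma+56X\varrho)\kappa-\kappa'].$$

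Now $\kappa'=-B\xi R(\varrho)-\Gamma(A-B/6)e^{-\Gamma(t-\tau)}$. The square bracket is therefore at most $\Theta(\varrho)-5.69$, which is nonpositive by condition 2.

For the gauge terms put $s=x_1/x_2\le5/3$. Then

$$\frac{Q(x_2-4\ell,x_1)}{\ell^2}=D^2Q(x_2,x_1)+D(4.5x_2+3.6x_1+1.62sx_1)+Q(2,6s).$$

The coefficient of $D$ is at most $9.72\max(x_1,x_2)$. This is immediate for $s\le1$. For $1\le s\le5/3$ it follows from $4.5/s+3.6+1.62s\le9.72$. By Eq. (3.13), the whole expression is at most

$$1.71p^2+9.72p+27=(1.71-10.8\rho+30.24\rho^2)/\rho^2.$$

Collecting the terms of Eq. (3.10) gives

$$\rho^2\,\frac{\ell'+6a'\ell^2}{\ell^2}\le1.71+c-6.5\rho+116.44\rho^2.$$

This is strictly less than the right side of Eq. (3.14), so Eq. (3.11) holds.

At the two ends, $L(0)\ge\rho_*(t)x_2(0)$ and $L(t)\le x_2(t)/6$. If $\ell(0)<L(0)$, we would get $\lambda(t)=\ell(t)<x_2(t)/6$, contrary to Eq. (3.12). Hence

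$$\lambda(M)\ge f(t)\equiv\rho_*(t)g^2(M)+\kappa_*(t)y_t^4(M).$$

**The minimum over $t$.** With $g$ and $y_t$ taken at $M$,

$$e^{\Gamma t}\frac{df}{dt}=\Gamma(A-B/6)y_t^4-\xi(g^2-By_t^4)\,e^{\Gamma t}R(\rho_*).$$

The logarithmic derivative of $e^{\Gamma t}R(\rho_*)$ is at least $\Gamma-\xi(r_2/3-r_1)\ge0$. By condition 3, the right side is nonincreasing, so $df/dt$ can change sign only from positive to negative. The minimum of $f$ on $[0,t_1]$ thus lies at an end point. Since $f(0)=g^2(M)/6$, Eq. (3.6) follows. ∎

### 3.4 Numerical values

We take the $\overline{\rm MS}$ couplings from Tables 2, 5 and 6 of Ref. [15]. They correspond to $m_H=125.10(14)$ GeV, $m_{\rm top}=172.4(7)$ GeV and $\alpha_s(m_Z)=0.1179(10)$.

| $M$ (GeV) | $g^2$ | $g_c^2$ | $y_t^4$ | $\lambda$ |
|---|---|---|---|---|
| $10^5$ | 0.3800 | 0.759 | $0.2563\pm0.0070$ | $0.0499\pm0.0024$ |
| $10^8$ | 0.3445 | 0.516 | $0.1205\pm0.0042$ | $0.0153\pm0.0041$ |

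Table 1 gives the bound in five cases, and Table 2 lists admissible constants for each. In every case $\xi r_2>56X$, so $\Theta$ is convex and condition 2 needs checking only at its two end points. All entries come from the closed formulas above. No numerical integration is involved.

**Table 1.** Lower bound on $\lambda(M)$, rounded down. It holds for $\Lambda\le\Lambda_2$ under Eq. (1.1) and for $\Lambda\le\Lambda_1$ under the spectral action. Scales are in GeV.

| case | $M$ | $X$ | $X_3$ | $\Lambda_2$ | $\Lambda_1$ | $\rho_*(t_1)$ | $\kappa_*(t_1)$ | bound | measured |
|---|---|---|---|---|---|---|---|---|---|
| 1 | $10^5$ | 1/2 | 0.77 | $10^{14}$ | $10^{12}$ | 0.0607 | 0.1552 | **0.062** | 0.0499 |
| 2 | $10^5$ | 1/2 | 0.77 | $10^{17}$ | $10^{15}$ | 0.0278 | 0.1804 | **0.056** | 0.0499 |
| 3 | $10^5$ | 1/2 | 0.77 | $10^{19}$ | $10^{17}$ | 0.0051 | 0.1957 | **0.052** | 0.0499 |
| 4 | $10^5$ | 3/4 | 0.77 | $10^{14}$ | $4\times10^{12}$ | 0.0436 | 0.1581 | **0.057** | 0.0499 |
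| 5 | $10^8$ | 1 | 1 | $10^{19}$ | $10^{18}$ | 0.0104 | 0.1461 | **0.021** | 0.0153 |

**Table 2.** Constants used in Table 1.

| case | $\xi$ | $k$ | $r_0$ | $\Gamma$ | $A$ | $B$ | $\Theta(0)$ | $\Theta(\frac16)$ | $t_1$ | $\omega$ | $\theta$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 0.44 | 4.8 | 1.80 | 25.44 | 0.200 | 0.62 | 5.58 | 5.66 | 0.10207 | 15.153 | 0.8863 |
| 2 | 0.44 | 3.6 | 1.80 | 25.44 | 0.200 | 0.62 | 5.58 | 5.66 | 0.14581 | 14.936 | 0.8773 |
| 3 | 0.44 | 3.0 | 1.80 | 25.44 | 0.200 | 0.62 | 5.58 | 5.66 | 0.17498 | 14.817 | 0.8729 |
| 4 | 0.54 | 9.8 | 1.83 | 25.84 | 0.193 | 0.70 | 5.68 | 5.68 | 0.11085 | 15.949 | 0.9228 |
| 5 | 0.57 | 11.8 | 1.86 | 33.60 | 0.152 | 0.52 | 5.66 | 5.66 | 0.14581 | 16.268 | 0.9355 |

The bound exceeds the measured central value in every case. A lighter top quark both lowers the bound and raises the measured $\lambda(M)$, so we add the two errors linearly. The gaps are then about 3.7, 1.9, 0.6, 2.0 and 1.3 times the combined error. The conflict is clear in case 1, which contains the scale of Ref. [2]. In cases 3 and 5 it is not significant with present data.

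We can translate the bound into a pole mass by a linear estimate, which is not part of the theorem. At $\mu=m_{\rm top}$ one has $d\lambda/dm_H=0.00206/{\rm GeV}$ [16]. Running to $10^5$ GeV multiplies this slope by

$$\exp\int(48\lambda+12y_t^2-9g^2-3g'^2)\,d\tau\approx1.4,$$

since the integrand falls from 12.3 to 4.6 over $\Delta\tau=0.040$. Cases 1–4 then correspond to $m_H\gtrsim129$, 127, 126 and 127 GeV.

## 4. Conclusion

We have derived the lower bound (3.6) on the Higgs quartic coupling from the NCG relation of Ref. [2] and from the spectral action. Earlier estimates fixed the fermion content. This bound holds for all weakly coupled extensions by fermions heavier than $M$ whose colored members are weak singlets or doublets.

For $\Lambda\le10^{14}$ GeV and the couplings of case 1, no such fermions above 100 TeV can reconcile Eq. (1.1) with the measured Higgs and top masses. At the measured central values, this extends to $10^{19}$ GeV for Eq. (1.1) and to $10^{17}$ GeV for the spectral action. A model of this kind must then contain a new boson, as in Refs. [4, 5, 6], a new fermion below 100 TeV, or couplings outside the stated range.

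The theorem concerns Eqs. (3.1)–(3.3) with tree level matching. It omits two loop terms and finite threshold corrections due to the new fermions, which can matter at very large multiplicity. We do not claim that the bound is optimal, and we have not decided whether fermions between the TeV scale and 100 TeV can give 125 GeV.
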